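\documentclass[11pt,twoside,reqno]{amsart}

\usepackage{amssymb}
\usepackage[final]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\ta}{\tilde A}
\newcommand{\tb}{\tilde B}
\newcommand{\te}{\tilde E}
\newcommand{\tj}{\tilde J}
\newcommand{\vep}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\ima}{{\rm Im}\,}
\newcommand{\CL}{{\rm Const}+L^2}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}

\numberwithin{equation}{section}

\title[De Branges functions of Schroedinger equations: a direct proof]
{A direct proof of the characterization of de Branges functions
of Schroedinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy

\begin{abstract}
We give a short proof of the theorem of Baranov, Belov and Poltoratski
on de Branges functions of Schroedinger equations with $L^2$ potentials.
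No inverse spectral theorem is used: the potential is read off from
two linear integral equations. We also show that the statement needs a
normalization at infinity and find the best constant in its local part.
\end{abstract}

\maketitle

\section{Introduction}

In the Krein--de Branges theory \cite{dB} a second order differential
operator on an interval is represented by a single entire function $E$, and
questions about the operator become questions of complex analysis. The general
theory deals with all canonical systems at once. To apply it to a
narrower class of equations one has to know which functions $E$ this class
produces.

For Schroedinger equations the relevant de Branges spaces were described by
Remling \cite{Rem}. The functions themselves were characterized, for $L^2$
potentials, by Baranov, Belov and Poltoratski \cite[Theorem 2]{BBP}, who
applied the result to Horv\'ath's theorem \cite{Hor} and to resonances.
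Their proof starts from the description of all pairs of Dirichlet and mixed
spectra \cite{Che}, which already contains the solution of a nonlinear inverse
problem. It then passes between the two spectra and $E$ by means of
canonical products, complete interpolating sequences and asymptotics of zeros.
The variant due to Makarov and Poltoratski \cite[Theorem 3]{MP} rests on the
same description of spectra. A parallel result is Korotyaev's
characterization of Jost functions of compactly supported integrable potentials
\cite[Theorem 1.1]{Kor}, see also \cite[Section 2]{BG}. It relies on
Marchenko's inverse scattering theorem.

In this paper we prove the characterization without any of these results and
without locating a single eigenvalue. Put $J=-ie^{iz}E$. The condition of
\cite{BBP} implies that $J/\bar J-1$ is the Fourier transform of a function
with one derivative in $L^2$ on the positive half-line. Its translates define
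Hankel operators $\Gamma_x$, and $I\pm\Gamma_x$ are invertible because $J$ has
no zeros in the closed upper half-plane. We solve one equation with each sign
and differentiate once. This gives the potential, in the form $q=\dot p+p^2$,
together with the positivity of the operator. Beyond standard Fourier analysis
we use only the Fredholm alternative and two textbook facts on entire functions,
stated in Subsection \ref{entire}.

The ingredients have a history. The integral equation is Marchenko's
\cite[Chapter 3]{Mar}, and deriving a differential equation from its unique
solvability is the dressing method of Zakharov and Shabat \cite{ZS}. The passage
through a first order system and the Miura map $p\mapsto\dot p+p^2$ was used
for inverse scattering on the line in \cite{FHMP,HMP}. The link between
de Branges and Jost functions is used in \cite{BG} and, for Dirac operators, in
\cite{KM}. Lemma \ref{inverse} below is the $L^2$ form of Korotyaev's theorem in
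the absence of bound states, and we claim no novelty for its statement.
Our contribution is to combine these ideas into a short and complete proof of
all three parts of the theorem of \cite{BBP}.

One correction is necessary. As stated in \cite{BBP}, the first two parts of
the theorem are false, even if $E$ is considered up to a constant factor.
The missing condition is $E(iy)\sim ie^y$, $y\to+\infty$. It holds for every
Schroedinger equation, so we include it in the characterization. We thus obtain
the assertion of \cite{BBP} for every $E$ for which that assertion is true.

\textbf{Organization of the paper.} Section \ref{prelim} fixes the notation.
The theorem is stated and proved in Section \ref{mainth}. Section \ref{sharp}
shows that the normalization cannot be dropped and that our constant
in the third part is optimal.


\section{Preliminaries}
\label{prelim}

\subsection{Fourier transform}
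We write $\widehat h(z)=\int h(t)e^{izt}\,dt$, extending $h$ by zero if it is
given on a part of $\R$. The images of $L^2(0,\infty)$ and $L^2(-a,a)$ are the
Hardy space $H^2=H^2(\C_+)$ and the Paley--Wiener space $PW_a$. The latter
consists of the entire functions of exponential type at most $a$ which belong to
$L^2=L^2(\R)$. By $P_+$ we denote the orthogonal projection of $L^2$ onto $H^2$;
its kernel is $\overline{H^2}$. A function $g$ is \emph{symmetric} if
$g(-z)=\overline{g(z)}$ on $\R$. Thus $\widehat h$ is symmetric exactly when $h$
is real. For functions on $\R$ we will use the obvious rule
\begin{equation}
\label{rule}
g\in\CL,\quad h\in L^\infty\cap(1+L^2)\quad\Longrightarrow\quad gh\in\CL.
\end{equation}

\subsection{Entire functions}
\label{entire}
Put $G^\#(z)=\overline{G(\bar z)}$. An entire function $E$ is a
\emph{de Branges function} if $|E^\#|<|E|$ in $\C_+$ and $E$ has no real zeros.
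We write $E=A+iB$, where $A$ and $B$ are entire and real on $\R$.
The \emph{Cartwright class} consists of the entire functions $G$ of exponential
type with $\int_\R(1+t^2)^{-1}\log^+|G(t)|\,dt<\infty$. A function is of
\emph{bounded type} in $\C_+$ if it is a ratio of two bounded analytic functions
there. We need two classical facts, see \cite{Lev} and \cite[Chapter 6]{RR}.

\begin{itemize}
\item (Krein) An entire function $G\not\equiv0$ is of Cartwright class if and
only if $G$ and $G^\#$ are of bounded type in $\C_+$. Its exponential type is
then $\limsup_{|y|\to\infty}|y|^{-1}\log|G(iy)|$.
\item (Phragm\'en--Lindel\"of) An entire function of exponential type zero which
is bounded on a line is constant.
\end{itemize}

\subsection{Schroedinger equations}
For a real $q\in L^2(0,1)$ let $u=u(x,z)$ be the solution of
\begin{equation}
\label{schr}
-\ddot u+qu=z^2u,\qquad 0\le x\le1,
\end{equation}
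with $u(0)=0$, $\dot u(0)=1$. Dots stand for derivatives in $x$. Put
$$
E_q(z)=zu(1,z)+i\dot u(1,z).
$$
The real and imaginary parts of $E_q$ determine the spectra of the boundary
problems $u(0)=u(1)=0$ and $u(0)=\dot u(1)=0$. As in \cite{BBP}, we consider
the potentials for which these two spectra are positive. A de Branges function
$E$ \emph{corresponds to a Schroedinger equation} if $E=E_q$ for such a
$q\in L^2(0,1)$. For $q=0$ we have $E_q=\sin z+i\cos z=ie^{-iz}$.


\section{A characterization theorem}
\label{mainth}

\subsection{Jost functions}
With entire functions $E$ and $\te$ we will always associate
$$
J(z)=-ie^{iz}E(z),\qquad \tj(z)=-ie^{iz}\te(z).
$$
On the real line $J\overline{\tj}=E\overline{\te}$, and so
\begin{equation}
\label{wr}
A\cos z-B\sin z=-\ima J,\qquad A\tb-\ta B=-\ima\big(J\overline{\tj}\big).
\end{equation}

Denote by $\JJ$ the class of functions
$$
J=1+\widehat k,\qquad k\in L^2(0,2)\ \text{ real},
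$$
which have no zeros in the closed upper half-plane. Such a function tends to $1$
at infinity in this half-plane by the Riemann--Lebesgue lemma. Hence $J$ and
$1/J$ are bounded there, and \eqref{rule} applies with $h=J$ and with
$h=1/\bar J$. Moreover,
\begin{equation}
\label{refl}
e^{2iz}J^\#(z)=e^{2iz}+\int_0^2k(2-t)e^{izt}\,dt.
\end{equation}
Therefore $E^\#/E=-e^{2iz}J^\#/J$ is bounded in $\C_+$, unimodular on $\R$, and
tends to zero as $z=iy$, $y\to+\infty$. By the maximum principle,
\emph{$E$ is a de Branges function whenever $J\in\JJ$}.

\subsection{Main theorem}
The normalization mentioned in the introduction is
\begin{equation}
\label{norm}
\lim_{y\to+\infty}e^{-y}E(iy)=i,\qquad\text{that is,}\qquad
\lim_{y\to+\infty}J(iy)=1.
\end{equation}

\begin{theorem}
\label{char}
In Statements 1 and 2, $E=A+iB$ is a de Branges function from the Cartwright
class whose exponential type is $1$.

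1. For $E$ to correspond to a Schroedinger equation it is necessary and
sufficient that \eqref{norm} hold and that
\begin{equation}
\label{char1}
z(A(z)\cos z-B(z)\sin z)=f(z)+C,\qquad z\in\R,
\end{equation}
with $C\in\R$ and a real even $f\in L^2(\R)$.

2. Let $\te=\ta+i\tb$ correspond to a Schroedinger equation. Then Statement 1
remains true with \eqref{char1} replaced by
\begin{equation}
\label{char2}
z(A(z)\tb(z)-\ta(z)B(z))=f(z)+C,\qquad z\in\R.
\end{equation}

3. Let $f\in PW_2$ be even and real on $\R$, and let
$\|f\|_2<\vep:=\sqrt{3\pi/8}$. Then
\begin{equation}
\label{char3}
z(A(z)\cos z-B(z)\sin z)=f(z)-f(0)
\end{equation}
for some de Branges function $E=A+iB$ corresponding to a Schroedinger equation.
\end{theorem}

\begin{remark}
{\rm Theorem 2 of \cite{BBP} is this statement without \eqref{norm} and with an
unspecified $\vep>0$. If the limit of $J(iy)$ is a real number $\beta\ne0$, one
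can apply Theorem \ref{char} to $E/\beta$. This is the reduction to $\beta=1$
made in the proof in \cite{BBP}. In the example of Subsection \ref{example} the
limit is $0$.}
\end{remark}

\subsection{Preliminary lemmas}
The first lemma is the classical estimate for the direct problem.

\begin{lemma}
\label{direct}
If $E$ corresponds to a Schroedinger equation, then $J\in\JJ$ and
$z(J-1)\in\CL$ on $\R$.
\end{lemma}

\begin{proof}
Let $y=\ima z$ and $|z|\ge1$. Gronwall's inequality, applied to
$$
u(x)=\frac{\sin zx}{z}+\int_0^x\frac{\sin z(x-s)}{z}\,q(s)u(s)\,ds,
$$
gives $u(x)=O(e^{|y|x}/|z|)$ and then
$u(x)=z^{-1}\sin zx+O(e^{|y|x}/|z|^2)$. The function $e^{izx}(\dot u-izu)$
equals $1$ at $x=0$, equals $J(z)$ at $x=1$, and has the derivative
$e^{izx}qu$. Hence
$$
z(J(z)-1)=\frac1{2i}\int_0^1q(x)(e^{2izx}-1)\,dx
+O\Big(\frac{e^{|y|-y}}{|z|}\Big).
$$
On $\R$ the right-hand side is a constant plus a square-summable function.
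The same formula gives $e^{-iz}(J-1)=O(e^{|y|}/|z|)$, so this function is in
$PW_1$ and $J-1=\widehat k$ with $k\in L^2(0,2)$. For real $z$ the solution $u$
is real and even in $z$. Thus $J$ is symmetric and $k$ is real. Finally, a de
Branges function has no zeros in the closed upper half-plane.
\end{proof}

The second lemma is the only place where the Cartwright class is used.

\begin{lemma}
\label{liouville}
Let $E$ be as in Theorem \ref{char} and let $\te$ correspond to a Schroedinger
equation. If \eqref{norm} and \eqref{char2} hold, then $J\in\JJ$.
\end{lemma}

\begin{proof}
By Lemma \ref{direct}, $\tj\in\JJ$. By \eqref{wr} and \eqref{char2}, the
continuous function
$$
\ima\frac{J}{\tj}=-\frac{f+C}{z\,|\tj|^2},\qquad z\in\R,
$$
is odd and belongs to $L^2$. So it is the sine transform $\ima\widehat\kappa$ of
a real $\kappa\in L^2(0,\infty)$. The function $G=J/\tj-\widehat\kappa$ is of
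bounded type in $\C_+$. Its boundary values are real and are attained in
$L^2_{\rm loc}$. By the reflection principle $G$ extends to an entire function
with $G^\#=G$. By \eqref{norm}, $G(iy)\to1$ as $y\to\pm\infty$. The two facts
from Subsection \ref{entire} now show that $G$ has type zero and that
$G\equiv1$.

Thus $J=\tj(1+\widehat\kappa)$ on $\R$, so $J$ is symmetric and $J-1\in L^2$.
The function $e^{-iz}(J-1)=-iE-e^{-iz}$ has type at most $1$ and therefore lies
in $PW_1$. Since $E$ has no zeros in the closed upper half-plane, $J\in\JJ$.
\end{proof}

\subsection{Construction of the potential}

\begin{lemma}
\label{inverse}
If $J\in\JJ$ and $z\,\ima J\in\CL$ on $\R$, then $E=ie^{-iz}J$ corresponds to a
Schroedinger equation.
\end{lemma}

\begin{proof}
{\it Step 1: the kernel.} Let $J=1+\widehat k$ and put $\Phi=J/\bar J$ on $\R$.
This function is unimodular and symmetric, and $\Phi-1=2i\,\ima J/\bar J$. Hence
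$\Phi-1=\widehat F$ for a real $F\in L^2$. By \eqref{rule},
$z\widehat F\in\CL$, which means that $F'$ is an $L^2$ function plus a point
mass at the origin. In particular, $F\in W^{1,2}(0,\infty)$. The Fourier
transform of $F(2-t)$ is $e^{2iz}(J^\#-J)/J$, and it belongs to $H^2$ by
\eqref{refl}. Therefore $F(t)=0$ for $t\ge2$.

\medskip
{\it Step 2: two integral equations.} For $0\le x\le1$ and $t>0$ put
$$
F_x(t)=F(2x+t),\qquad (\Gamma_xh)(t)=\int_0^\infty F_x(t+s)h(s)\,ds.
$$
The operator $\Gamma_x$ acts in the real space $L^2(0,\infty)$ and is
Hilbert--Schmidt, since $F_x$ is supported in $[0,2]$. By the convolution
theorem and the inclusion
$e^{-2izx}\,\overline{\widehat h}\in\overline{H^2}$,
\begin{equation}
\label{hankel}
\widehat{\Gamma_xh}=P_+\big(e^{-2izx}\,\Phi\,\overline{\widehat h}\,\big).
\end{equation}
Suppose that $\Gamma_xh=\pm h$. As $|\Phi|=1$, the projection in \eqref{hankel}
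does not decrease the norm of the function in parentheses, and so leaves it
unchanged. This gives
$$
\overline{\widehat h/J}=\pm e^{2izx}\,\widehat h/J\in\overline{H^2}\cap H^2=\{0\}.
$$
By the Fredholm alternative both operators $I\pm\Gamma_x$ are invertible.
Define $a_x$ and $b_x$ by
\begin{equation}
\label{ab}
a_x=F_x+\Gamma_xa_x,\qquad b_x=-F_x-\Gamma_xb_x.
\end{equation}
These functions vanish for $t>2$, and we know them at the endpoints:
\begin{equation}
\label{ends}
a_0=k,\qquad a_1=b_1=0.
\end{equation}
Indeed, $F_1=0$, while $J=\Phi\bar J$ reads
$\widehat k=\widehat F+\Phi\,\overline{\widehat k}$, and applying $P_+$ we get
$k=F_0+\Gamma_0k$.

\medskip
{\it Step 3: differentiation.} Primes will denote derivatives in $t$, and
$\Gamma_x'$ the operator with the kernel $F_x'(t+s)$. Since
$F\in W^{1,2}(0,\infty)$, the maps $x\mapsto F_x$ and $x\mapsto\Gamma_x$ are
$C^1$ in the $L^2$ norm and the Hilbert--Schmidt norm, with derivatives $2F_x'$
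and $2\Gamma_x'$. Hence $x\mapsto a_x$ and $x\mapsto b_x$ are $C^1$ maps into
$L^2(0,2)$. Also $(\Gamma_xh)'=\Gamma_x'h$ for every $h\in L^2(0,\infty)$, so
$a_x,b_x\in W^{1,2}(0,\infty)$ by \eqref{ab}. Put
\begin{equation}
\label{p}
p(x)=b_x(0)-a_x(0)=-2F(2x)-\int_0^2F_x(s)\big(a_x(s)+b_x(s)\big)\,ds.
\end{equation}
The integral is a $C^1$ function of $x$. Thus $p$ is real,
$p\in W^{1,2}(0,1)$ and $p(1)=0$.

We now drop the index $x$ from $a,b,\Gamma$. Differentiating the first equation
in \eqref{ab} in $t$ and in $x$, and integrating by parts, we get
$$
a'=F_x'+\Gamma'a,\qquad \dot a=2a'+\Gamma\dot a,\qquad
\Gamma'a=-a(0)F_x-\Gamma a'.
$$
The change $F\mapsto-F$ in \eqref{ab} interchanges $a$ and $b$. Consequently
$$
(I-\Gamma)\dot a=2a',\qquad
(I+\Gamma)a'=F_x'-a(0)F_x,\qquad
(I-\Gamma)b'=-F_x'+b(0)F_x,
$$
and therefore
$$
(I-\Gamma)(\dot a-a'+b')=(I+\Gamma)a'+(I-\Gamma)b'=pF_x=(I-\Gamma)(pa).
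$$
Cancelling $I-\Gamma$ and using the same symmetry once more, we arrive at
\begin{equation}
\label{system}
\dot a=a'-b'+pa,\qquad \dot b=b'-a'-pb.
\end{equation}

\medskip
{\it Step 4: the potential.} Fix $z$ and put
$$
\psi(x)=e^{izx}\big(1+\widehat{a_x}(z)\big),\qquad
\chi(x)=e^{izx}\big(1+\widehat{b_x}(z)\big).
$$
Integration by parts gives
$\widehat{a'}-\widehat{b'}=p-iz(\widehat a-\widehat b)$, so \eqref{system}
becomes
$$
\dot\psi=p\psi+iz\chi,\qquad \dot\chi=-p\chi+iz\psi.
$$
Hence $\ddot\psi=(\dot p+p^2-z^2)\psi$. In other words, $\psi$ solves
\eqref{schr} with the real potential
$$
q=\dot p+p^2\in L^2(0,1).
$$
By \eqref{ends}, $\psi(0)=J(z)$, $\psi(1)=e^{iz}$ and $\dot\psi(1)=ize^{iz}$.
The Wronskian $\psi\dot u-\dot\psi u$ takes the same value at $0$ and at $1$,
that is,
$$
J(z)=e^{iz}\big(\dot u(1)-izu(1)\big)=-ie^{iz}E_q(z).
$$
So $E=E_q$, and it is a de Branges function because $J\in\JJ$. Finally, since
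$p(1)=0$, every nonzero $v\in W^{1,2}(0,1)$ with $v(0)=0$ satisfies
$$
\int_0^1\big(|\dot v|^2+q|v|^2\big)\,dx=\int_0^1|\dot v-pv|^2\,dx>0.
$$
Thus both spectra are positive.
\end{proof}

\subsection{Proof of Theorem \ref{char}}
Statement 1 is the case $\te=ie^{-iz}$ of Statement 2. Let $\te$ correspond to a
Schroedinger equation and let $J\in\JJ$. On the real line
$$
z\,\ima\big(J\overline{\tj}\big)-z\,\ima J
=\ima\Big(J\cdot\overline{z(\tj-1)}\Big)\in\CL
$$
by Lemma \ref{direct} and \eqref{rule}. The function
$z\,\ima(J\overline{\tj})$ is even, because $J$ and $\tj$ are symmetric. In view
of \eqref{wr} we obtain, for $J\in\JJ$,
\begin{equation}
\label{equiv}
\eqref{char2}\quad\Longleftrightarrow\quad z\,\ima J\in\CL.
\end{equation}

\medskip\noindent
{\bf Necessity.} If $E$ corresponds to a Schroedinger equation, then
Lemma \ref{direct} gives $J\in\JJ$ and $z\,\ima J\in\CL$. The first inclusion
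implies \eqref{norm}, and the second one implies \eqref{char2} by \eqref{equiv}.

\medskip\noindent
{\bf Sufficiency.} If \eqref{norm} and \eqref{char2} hold, then $J\in\JJ$ by
Lemma \ref{liouville}. By \eqref{equiv}, Lemma \ref{inverse} applies.

\medskip\noindent
{\bf Proof of Statement 3.} Write $f(z)=\int_0^2\phi(s)\cos zs\,ds$, where
$\phi$ is real and $\|f\|_2^2=\pi\|\phi\|_2^2$. Put $k(t)=\int_t^2\phi(s)\,ds$
for $0<t<2$ and
\begin{equation}
\label{local}
J(z)=1+\widehat k(z)=1+\int_0^2\phi(s)\,\frac{e^{izs}-1}{iz}\,ds.
\end{equation}
In the closed upper half-plane
$$
|J(z)-1|\le\int_0^2s|\phi(s)|\,ds\le\sqrt{8/3}\,\|\phi\|_2=\|f\|_2/\vep<1,
$$
so $J\in\JJ$. On the real line $-z\,\ima J=f-f(0)$. By Lemma \ref{inverse} and
\eqref{wr}, the function $E=ie^{-iz}J$ has the required properties.
\qed


\section{Sharpness}
\label{sharp}

\subsection{The normalization}
\label{example}
The function $E=2ie^{-iz}$ already shows that \eqref{char1} alone is not
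sufficient. The following example cannot be repaired by a constant factor. Let
$$
A(z)=\frac{\sin z-z\cos z}{z^2},\qquad B(z)=\frac{\sin z}{z}.
$$
These functions have no common zeros, and
$$
\frac{A(z)}{B(z)}=\frac1z-\cot z=\sum_{n\ge1}
\Big(\frac1{\pi n-z}+\frac1{-\pi n-z}\Big)
$$
has positive imaginary part in $\C_+$. Since
$|E|^2-|E^\#|^2=4\,\ima(A\bar B)$, we see that $E=A+iB$ is a de Branges
function. It has type $1$ and is bounded on $\R$, hence it is of Cartwright
class. It satisfies \eqref{char1}, because
$$
z(A(z)\cos z-B(z)\sin z)=\frac{\sin2z}{2z}-1.
$$
However, $E\to0$ at infinity along $\R$, whereas $|E_q|\to1$ by Lemma
\ref{direct}. So no constant multiple of $E$ corresponds to a Schroedinger
equation.

\subsection{The constant in Statement 3}
Take $\phi(s)=-3s/8$ in the proof of Statement 3. Then $\|f\|_2=\sqrt{3\pi/8}$,
and the function \eqref{local} vanishes at the origin. Suppose that some $E_1$
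corresponds to a Schroedinger equation and satisfies \eqref{char3} with this
$f$. By Lemma \ref{direct}, $-ie^{iz}E_1=1+\widehat k_1$ with a real
$k_1\in L^2(0,2)$. By \eqref{wr}, $k_1$ and $k$ have the same sine transform.
Hence $k_1=k$ and $E_1(0)=0$, which is impossible for a de Branges function.
Thus $\vep=\sqrt{3\pi/8}$ cannot be increased.


\end{document}
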